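\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Strong approximation of empirical copula processes\\ beyond the Bahadur--Kiefer rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

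\begin{document}
\maketitle

\begin{abstract}
In every dimension $d$, the empirical copula process can be coupled with its Gaussian limit at uniform distance $O(n^{-1/2}(\log n)^{d+3})$. The power of $n$ is optimal. Earlier approximations pass through Stute's representation, whose remainder confines them to the order $n^{-1/4}$. The only assumption is that the conditional distribution given one coordinate is Lipschitz in total variation, with a constant that may explode at the boundary. It holds for nondegenerate Gaussian and Student copulas and for many Archimedean and extreme-value copulas. Berry--Esseen bounds for Kolmogorov--Smirnov and Cram\'er--von Mises statistics follow. The conclusion can fail if Lipschitz continuity is weakened to H\"older continuity, and it can fail under the second-order conditions that suffice for Stute's representation.
\end{abstract}

\section{Introduction}

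Much of rank-based inference on dependence is built on the empirical copula process. Its weak convergence to a Gaussian limit was studied by R\"uschendorf \cite{Ru}, Stute \cite{St}, Fermanian \textit{et al.}\ \cite{FRW} and Tsukahara \cite{Ts}. Segers \cite{Se} proved it under a smoothness condition that the common copula families actually meet, and B\"ucher, Segers and Volgushev \cite{BSV} relaxed that condition by changing the topology. Critical values and confidence bands rely on the limit, so one wants to know how far the process is from it.

The available answers use Stute's representation, which replaces the empirical copula process by a linear transform of the ordinary empirical process. The error is
\begin{equation}\label{eBK}
O\bigl(n^{-1/4}(\log n)^{1/2}(\log\log n)^{1/4}\bigr)\quad\text{almost surely};
\end{equation}
see Segers \cite{Se}, Proposition 4.2, and B\"ucher and Pakzad \cite{BP} for a version in high dimensions. This is the Bahadur--Kiefer rate (Kiefer \cite{Ki}), and it is not an artifact of the proofs.

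\begin{example}[Independence]
For the independence copula, Deheuvels \cite{De09} showed that \eqref{eBK} is the exact order of the remainder. In dimension two, the ordinary empirical process can be coupled with a Brownian bridge at distance $n^{-1/2}(\log n)^2$ (Tusn\'ady \cite{Tu}). Still, the resulting Gaussian approximation of the empirical copula process has only the rate \eqref{eBK}; see Deheuvels, Peccati and Yor \cite{DPY}.
\end{example}

For general copulas the known rates are slower. Bouzebda and Zari \cite{BZ} obtained $n^{-1/(4d)}(\log n)^{3/2}$ for copulas with continuous second derivatives on the closed cube. Combining \eqref{eBK} with the coupling of Dedecker, Merlev\`ede and Rio \cite{DMR} gives $n^{-1/6}$ up to logarithms. However well the ordinary empirical process is approximated, this route cannot lead below $n^{-1/4}$.

We show that the correct order is $n^{-1/2}$, up to logarithms, in every dimension. Multivariate ranks thus admit an approximation of the quality obtained by Koml\'os, Major and Tusn\'ady \cite{KMT} for univariate samples. The closest precedent is the theorem of Cs\"org\H{o} and R\'ev\'esz \cite{CR} on the univariate quantile process, which avoids the Bahadur--Kiefer remainder by writing order statistics as normalized sums of exponential variables. For several dependent coordinates, no such representation is at hand.

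To be precise, consider $n$ independent observations from a $d$-variate distribution, $d\ge2$, with continuous margins and copula $C$. Ranks are not affected by the margins, so we may take the observations $U_i=(U_{i1},\dots,U_{id})$ to have distribution function $C$. Let $G_n$ be their empirical distribution function, with margins $G_{nj}$, and put $v_{nj}(s)=\inf\{t\in[0,1]:G_{nj}(t)\ge s\}$. The empirical copula and the empirical copula process are
\[
C_n(u)=G_n(v_n(u)),\qquad \CC_n=\sqrt n\,(C_n-C),
\]
where $v_n(u)=(v_{n1}(u_1),\dots,v_{nd}(u_d))$. With $\alpha_n=\sqrt n(G_n-C)$, we have
\begin{equation}\label{edecomp}
\CC_n(u)=\alpha_n(v_n(u))+\sqrt n\,\{C(v_n(u))-C(u)\}.
\end{equation}
The error \eqref{eBK} arises when $\alpha_n\circ v_n$ is replaced by $\alpha_n$. Our main step is to prove that $\alpha_n\circ v_n$ is much closer to the empirical process of \emph{another} sample from $C$. We rank one coordinate at a time and construct a new sample after each step.

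Section~\ref{sprel} introduces the smoothness condition. Section~\ref{smain} states the approximation theorem and reduces it to the case of one ranked coordinate. That case is the core of the paper and occupies Section~\ref{sone}. Section~\ref{sex} verifies the condition for standard families and shows that two natural relaxations of it are not sufficient. An auxiliary coupling for sums of independent terms is proved in the Appendix.

\section{Preliminaries}\label{sprel}

Let $V=(V_1,\dots,V_d)$ have distribution function $C$, and let $V_{-j}$ be $V$ without its $j$th coordinate. For measures $P,Q$ with densities $p,q$, write $\tv{P-Q}=\int|p-q|$ and $H^2(P,Q)=\int(\sqrt p-\sqrt q)^2$. For a measure $P$ on a unit cube, $P(y)$ stands for $P([0,y])$.

\begin{condition}\label{cTV}
There is $K>0$ such that, for every $j\in\{1,\dots,d\}$, the conditional distribution of $V_{-j}$ given $V_j=s$ has a version $P_{j,s}$ satisfying
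\[
\tv{P_{j,s}-P_{j,t}}\le K\int_s^t\frac{\dd x}{x(1-x)},\qquad 0<s<t<1.
\]
\end{condition}

For a smooth copula density $c$, this says that $\int|\partial_jc(u)|\,\dd u_{-j}\le K/\{u_j(1-u_j)\}$. It follows from the bound $\E[\{\partial_j\log c(V)\}^2\mid V_j=s]\le K^2/\{s(1-s)\}^2$ used in efficiency theory; see Segers, van den Akker and Werker \cite{SAW}, equation (2.10). For comparison, Condition 4.1 in Segers \cite{Se}, under which \eqref{eBK} holds, requires $\ddot C_{ij}$ to be continuous on $\{u:0<u_i,u_j<1\}$ with
\begin{equation}\label{eSegers}
|\ddot C_{ij}(u)|\le K\min\Bigl(\frac1{u_i(1-u_i)},\frac1{u_j(1-u_j)}\Bigr).
\end{equation}
For $i=j$, this bounds the integrals of $\partial_jc$ over orthants. Condition~\ref{cTV} moves the absolute value inside the integral and imposes no separate requirement for $i\ne j$.

Condition~\ref{cTV} is in force until the end of Section~\ref{sone}. The partial derivatives are then $\dot C_j(u)=P_{j,u_j}(u_{-j})$ for $0<u_j<1$. We extend this formula by putting $P_{j,0}=P_{j,1}=P_{j,1/2}$. Let $\alpha$ be a $C$-Brownian bridge: a continuous centered Gaussian process with covariance $C(u\wedge u')-C(u)C(u')$. Write $\alpha_j(u_j)$ for its value when all other coordinates equal $1$. The weak limit of $\CC_n$ is
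\begin{equation}\label{eCC}
\CC(u)=\alpha(u)-\sum_{j=1}^d\dot C_j(u)\,\alpha_j(u_j).
\end{equation}
The choice of $P_{j,0}$ and $P_{j,1}$ is immaterial here, as $\alpha_j(0)=\alpha_j(1)=0$.

Fix $q>0$, let $n$ be large, and put
\[
L=\log n,\qquad r_n=n^{-1/2}L^{d+3},\qquad w(s)=\min(s,1-s),\qquad \GG=\{0,1/n,\dots,1\}^d .
\]
Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend on $d,K,q$ only, unless stated otherwise. \emph{With high probability} means with probability $1-O(n^{-q})$.

Samples, finite-dimensional vectors and continuous processes take values in Polish spaces, so two couplings with a common marginal can be glued together. We will also couple two vectors at distance $r\ge1$ conditionally on a third one. This can be done measurably, by taking optimal plans for the cost $\min\{1,(|x-y|_\infty-r)_+\}$; see Villani \cite{Vi}, Corollary 5.22.

For an interval $J\subset[0,1]$ of length $|J|$, put $\omega_j(J)=\sup_{s,t\in J}\tv{P_{j,s}-P_{j,t}}\le2$. Distinguishing whether or not $|J|\le w(s)/2$, we get
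\begin{equation}\label{eosc}
\omega_j(J)\lesssim\min\{1,|J|/w(s)\},\qquad s\in J,
\end{equation}
where the right-hand side is $1$ if $w(s)=0$. For a family $\mathcal J$ of intervals with disjoint interiors,
\begin{equation}\label{eoscsum}
\sum_{J\in\mathcal J}\omega_j(J)\lesssim L+\#\{J\in\mathcal J:J\not\subset[1/n,1-1/n]\}.
\end{equation}

Let $N_j(J)=\#\{i:U_{ij}\in J\}$. Apply Bernstein's inequality to the intervals whose endpoints are multiples of $1/n$. By monotonicity, with high probability,
\begin{equation}\label{ecount}
\bigl|N_j(J)-n|J|\bigr|\lesssim\sqrt{n|J|L}+L\qquad\text{for all intervals }J\subset[0,1].
\end{equation}
If \eqref{ecount} holds for a given $j$, then
\begin{gather}
N_j(J)+L\asymp n|J|+L,\label{ecomp}\\
n|v_{nj}(s)-s|\lesssim\sqrt{nw(s)L}+L,\qquad s\in[0,1].\label{equant}
\end{gather}
For \eqref{equant}, put $t=v_{nj}(s)$, apply \eqref{ecount} to $[0,t]$ and $(t,1]$, and use $w(t)\le w(s)+|t-s|$. Finally, with high probability,
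\begin{align}
|\alpha_n(u)-\alpha_n(u')|&\lesssim\sqrt n\,|u-u'|_\infty+L/\sqrt n&&\text{for all }u,u',\label{emodn}\\
|\alpha(u)-\alpha(u')|&\lesssim L/\sqrt n&&\text{whenever }|u-u'|_\infty\le1/n.\label{emod}
\end{align}
The first bound follows from \eqref{ecomp}. The second follows from $\E\{\alpha(u)-\alpha(u')\}^2\le|u-u'|_1$, by Dudley's entropy bound and Gaussian concentration on each cell of $\GG$.

\section{Strong approximation}\label{smain}

\begin{theorem}\label{tmain}
Assume Condition~\ref{cTV} and let $q>0$. There is a constant $M=M(d,K,q)$ with the following property. For every $n\ge2$, the sample and a $C$-Brownian bridge $\alpha$ can be defined on one probability space so that, with $\CC$ as in \eqref{eCC},
\begin{equation}\label{emain}
\Pr\Bigl(\sup_{u\in[0,1]^d}|\CC_n(u)-\CC(u)|>M\,\frac{(\log n)^{d+3}}{\sqrt n}\Bigr)\le Mn^{-q}.
\end{equation}
Consequently, there are an i.i.d.\ sequence from $C$ and copies $\CC^{(n)}$ of $\CC$ such that, almost surely, $\|\CC_n-\CC^{(n)}\|_\infty=O(n^{-1/2}(\log n)^{d+3})$.
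\end{theorem}

The power of $n$ is optimal for every copula, because $\CC_n$ has jumps of size $n^{-1/2}$ along the edge $u=(s,1,\dots,1)$, where $\CC$ vanishes. We do not claim that the power of the logarithm is optimal. There is no conflict with the exactness of \eqref{eBK}: the bridge in the theorem is coupled with $\alpha_n\circ v_n$ rather than with $\alpha_n$.

\begin{proof}
For $j\in\{0,\dots,d\}$, put
\[
\beta_{n,j}(u)=\alpha_n\bigl(v_{n1}(u_1),\dots,v_{nj}(u_j),u_{j+1},\dots,u_d\bigr).
\]
We claim that, for each $j$, there is a coupling under which $\|\beta_{n,j}-\alpha\|_\infty\lesssim r_n$ with high probability. For $j=0$, this follows from Proposition~\ref{pgrid}, \eqref{emodn} and \eqref{emod}.

Suppose the claim holds for $j-1$. Glue the coupling of Proposition~\ref{pone} below to the one for $j=0$ along the Brownian bridge. This yields a second sample from $C$, whose associated objects we mark by primes, such that with high probability
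\begin{equation}\label{enew}
\sup_u\bigl|\alpha_n(u_1,\dots,u_{j-1},v_{nj}(u_j),u_{j+1},\dots,u_d)-\alpha_n'(u)\bigr|\lesssim r_n .
\end{equation}
We may assume that \eqref{ecount} holds for all coordinates of both samples. Let $i<j$, and set all coordinates but the $i$th equal to $1$ in \eqref{enew}. Since $1-v_{nj}(1)\lesssim L/n$, we obtain $\|G_{ni}-G_{ni}'\|_\infty\lesssim r_n/\sqrt n$. Now
\[
G_{ni}(v_{ni}(s))=\lceil ns\rceil/n=G_{ni}'(v_{ni}'(s)).
\]
Hence $O(\sqrt n\,r_n)$ points of the second sample have their $i$th coordinate between $v_{ni}(s)$ and $v_{ni}'(s)$. By \eqref{ecomp}, $\|v_{ni}-v_{ni}'\|_\infty\lesssim r_n/\sqrt n$.

In \eqref{enew}, replace $u_i$ by $v_{ni}(u_i)$ for all $i<j$, and apply \eqref{emodn} to $\alpha_n'$. We find $\|\beta_{n,j}-\beta_{n,j-1}'\|_\infty\lesssim r_n$. The induction hypothesis, applied to the second sample, proves the claim.

Now take the coupling for $j=d$. All remaining bounds hold with high probability. At $u=(1,\dots,1,u_j,1,\dots,1)$, we have $|\CC_n(u)|\le n^{-1/2}$ and $|C(v_n(u))-v_{nj}(u_j)|\lesssim L/n$. Thus \eqref{edecomp} gives
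\[
\sup_{u_j}\bigl|\sqrt n\{v_{nj}(u_j)-u_j\}+\alpha_j(u_j)\bigr|\lesssim r_n .
\]
By \eqref{equant}, Lemma~\ref{ltaylor} below applies with $\delta\asymp L/n$. Therefore, uniformly in $u$,
\[
\sqrt n\{C(v_n(u))-C(u)\}=-\sum_{j=1}^d\dot C_j(u)\alpha_j(u_j)+O(r_n).
\]
Inserting this in \eqref{edecomp} proves \eqref{emain}; small $n$ are covered by enlarging $M$. For the last statement, take $q=2$, draw the $n$th bridge from its conditional law given $U_1,\dots,U_n$, and use the Borel--Cantelli lemma.
\end{proof}

\begin{lemma}\label{ltaylor}
Let $0<\delta\le1/2$, and let $u,v\in[0,1]^d$ satisfy $|v_j-u_j|\le\sqrt{\delta w(u_j)}+\delta$ for all $j$. Then
\[
\Bigl|C(v)-C(u)-\sum_{j=1}^d\dot C_j(u)(v_j-u_j)\Bigr|\lesssim\delta\log(1/\delta).
\]
\end{lemma}

\begin{proof}
Let $J_j$ be the closed interval between $u_j$ and $v_j$, and put $w_j=w(u_j)$. Changing one coordinate at a time bounds the left-hand side by
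\[
\sum_j|J_j|\,\omega_j(J_j)+\sum_{i<j}\Pr(V_i\in J_i,V_j\in J_j).
\]
The first sum is $O(\delta)$ by \eqref{eosc}. Fix $i<j$ and put $x_0=\min(w_i,w_j)^{1/2}$. If $x_0\le2\sqrt\delta$, the corresponding probability is at most $3\delta$. Otherwise it is at most $\pi(2\sqrt\delta)$, where
\[
\pi(x)=\Pr\bigl(|V_i-u_i|\le x\sqrt{w_i},\ |V_j-u_j|\le x\sqrt{w_j}\bigr),\qquad 0<x\le x_0.
\]
These rectangles lie in the unit square. Halving the $i$th side $J$ halves the probability, up to an error $|J|\omega_i(J)\lesssim x^2$, and the same holds for the $j$th side. Hence
\[
\pi(x/2)/(x/2)^2\le\pi(x)/x^2+O(1).
\]
For $x\in(x_0/2,x_0]$, we have $\pi(x)\le2xx_0\le4x^2$. The value $2\sqrt\delta$ is reached from such an $x$ in $O(\log(1/\delta))$ halvings, so $\pi(2\sqrt\delta)\lesssim\delta\log(1/\delta)$.
\end{proof}

The next result covers the Kolmogorov--Smirnov and Cram\'er--von Mises statistics.

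\begin{corollary}
Assume Condition~\ref{cTV}. Let $T\le\|\cdot\|_\infty$ be a seminorm on the bounded Borel functions on $[0,1]^d$, and let $x_0>0$. Then, with a constant depending on $C$, $T$ and $x_0$,
\[
\sup_{x\ge x_0}\bigl|\Pr\{T(\CC_n)\le x\}-\Pr\{T(\CC)\le x\}\bigr|=O\bigl(n^{-1/2}(\log n)^{d+3}\bigr).
\]
\end{corollary}

\begin{proof}
The variable $T(\CC)$ is a continuous seminorm of $\alpha$, a centered Gaussian element of a separable Banach space. Its distribution function is therefore positive on $(0,\infty)$, and it is log-concave by Borell \cite{Bor}. Hence it is Lipschitz on $[x_0/2,\infty)$. Apply \eqref{emain} with $q=1$.
\end{proof}

Theorem~\ref{tmain} is also informative on small scales. For instance, the tail process $x\mapsto\sqrt{n/k}\,\CC_n(kx/n)$ is approximated at distance $k^{-1/2}(\log n)^{d+3}$, whereas the bound \eqref{eBK} is of no use at that scale if $k\le\sqrt n$.

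\section{Ranking one coordinate}\label{sone}

\begin{proposition}\label{pone}
For each $j$, the sample can be coupled with a $C$-Brownian bridge $\alpha$ so that, with high probability,
\[
\sup_u\bigl|\alpha_n(u_1,\dots,u_{j-1},v_{nj}(u_j),u_{j+1},\dots,u_d)-\alpha(u)\bigr|\lesssim r_n .
\]
\end{proposition}

As in Bhattacharya \cite{Bh}, we separate the order statistics from their concomitants. In the Gaussian limit the two contributions are independent. In the sample they are not, and the task is to remove the dependence. Doing so observation by observation could alter about $\sqrt n$ concomitants, which would bring back the error $n^{-1/4}$. Instead we compare the conditional laws after summing them over blocks.

A \emph{white noise} with intensity $\mu$ is a centered Gaussian process $W$, indexed by Borel sets, with covariance $\mu(B\cap B')$. We write $W(y)=W([0,y])$, and $W(1)$ for its value on the whole cube. The $L^p$ norm of a random variable is denoted by $\|\cdot\|_p$.

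\begin{proof}
Take $j=1$ and drop this index from $P_{j,s}$, $\omega_j$ and $N_j$. Let $T_1<\dots<T_n$ be the ordered first coordinates, let $T_0=0$, and let $Y_i\in[0,1]^{d-1}$ be the rest of the observation with first coordinate $T_i$. Given $T=(T_1,\dots,T_n)$, the $Y_i$ are independent with laws $P_{T_i}$.

As $v_{n1}(s)=T_{\lceil ns\rceil}$, it suffices by \eqref{emodn} and \eqref{emod} to consider $u=(k/n,y)\in\GG$. We have $\sqrt n\,\alpha_n(T_k,y)=\I(k,y)+\II(k,y)$, where
\[
\I(k,y)=\sum_{i\le k}P_{T_i}(y)-n\int_0^{T_k}P_s(y)\,\dd s,\qquad
\II(k,y)=\sum_{i\le k}\bigl\{\ind(Y_i\le y)-P_{T_i}(y)\bigr\}.
\]
Put $Q_i=n\int_{(i-1)/n}^{i/n}P_s\,\dd s$. Let $W_i$ be white noises with intensities $Q_i$ and let $b$ be a standard Brownian bridge, all independent. Define
\[
\I^*(k,y)=\sqrt n\sum_{i\le k}Q_i(y)\bigl\{b(\tfrac in)-b(\tfrac{i-1}n)\bigr\},\qquad
\II^*(k,y)=\sum_{i\le k}\bigl\{W_i(y)-Q_i(y)W_i(1)\bigr\}.
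\]
Since $\sum_{i\le k}Q_i(y)=nC(k/n,y)$, adding the two covariances shows that $\I^*+\II^*$ has the law of $\sqrt n\,\alpha$ on $\GG$.

\medskip\noindent\textit{Preliminary bounds.}
For $0\le k\le n$, put $m_k=\sqrt{L\min(k,n-k)}+L$. Let $\Delta_k$ be the smallest interval containing $T_k$ and $[(k-1)/n,(k+1)/n]\cap[0,1]$. By \eqref{equant}, there is a constant $M_0$ such that, on the event \eqref{ecount} and for all $k$,
\begin{equation}\label{eTk}
|nT_k-k|\le M_0m_k .
\end{equation}
Consider any $k$ for which \eqref{eTk} holds. Then $n|\Delta_k|\lesssim m_k$. For $x\in\Delta_k$, we have $\min(k,n-k)\le nw(x)+O(m_k)$, which gives $m_k^2\lesssim nw(x)L+L^2$. So \eqref{eosc} implies
\begin{equation}\label{ekey}
m_k^2\,\omega(J)\lesssim L(n|J|+L)\qquad\text{for every interval $J$ meeting $\Delta_k$.}
\end{equation}
Taking $J=\Delta_k$ gives the first of the bounds
\begin{equation}\label{eDelta}
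\omega(\Delta_k)\lesssim L/m_k,\qquad \sum_{k=0}^n(L/m_k)^2\lesssim L^2,
\end{equation}
and the second is a harmonic sum. Finally, $\sum_i\tv{Q_{i+1}-Q_i}\lesssim L$ by \eqref{eoscsum}. By summation by parts, for $x_0=0,x_1,\dots,x_n$ in any normed space,
\begin{equation}\label{eabel}
\Bigl\|\sum_{i\le k}Q_i(y)(x_i-x_{i-1})\Bigr\|\lesssim L\max_i\|x_i\| .
\end{equation}

\medskip\noindent\textit{The term $\I$.}
Put $e_i=1-n(T_i-T_{i-1})$. On the event \eqref{ecount}, all spacings are $O(L/n)$, and $O(L)$ of the $T_i$ lie outside $[1/n,1-1/n]$. By \eqref{eoscsum},
\begin{equation}\label{eI1}
\Bigl|\I(k,y)-\sum_{i\le k}P_{T_{i-1}}(y)e_i\Bigr|
\le\sum_{i=1}^n\{1+n(T_i-T_{i-1})\}\,\omega([T_{i-1},T_i])\lesssim L^2 .
\end{equation}

Fix $y$. Let $c_i=P_{T_{i-1}}(y)-Q_i(y)$ if \eqref{eTk} holds for $k=i-1$, and $c_i=0$ otherwise. Then $c_i$ is a function of $T_{i-1}$, and $|c_i|\lesssim L/m_{i-1}$ by \eqref{eDelta}. Given $T_0,\dots,T_{i-1}$, the ratio $(T_i-T_{i-1})/(1-T_{i-1})$ has the $\mathrm{Beta}(1,n-i+1)$ distribution. Hence
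\[
\bigl|\E[c_ie_i\mid T_0,\dots,T_{i-1}]\bigr|=|c_i|\,\frac{|nT_{i-1}-i+2|}{n-i+2}\lesssim\frac L{n-i+2},
\]
and these terms add up to $O(L^2)$. Moreover, $|c_i|n(T_i-T_{i-1})$ is conditionally dominated by an exponential variable with mean
\[
|c_i|\,\frac{n(1-T_{i-1})}{n-i+1}\lesssim\sigma_i:=\frac L{m_{i-1}}+\frac L{n-i+1}.
\]
We have $\sum_i\sigma_i^2\lesssim L^2$. Let $S_k$ be the martingale part of $\sum_{i\le k}c_ie_i$. For a small constant $\lambda>0$, successive conditioning gives
\[
\E\exp(\pm\lambda S_k/L)\le\exp\Bigl\{O\Bigl(L^{-2}\sum_i\sigma_i^2\Bigr)\Bigr\}\lesssim1 .
\]
A union bound over $\GG$ shows that $\max_{k,y}|\sum_{i\le k}c_ie_i|\lesssim L^2$ with high probability. Thus $P_{T_{i-1}}$ may be replaced by $Q_i$ on the left-hand side of \eqref{eI1}.

We have $\sum_{i\le k}e_i=k-nT_k$. By Cs\"org\H{o} and R\'ev\'esz \cite{CR}, Theorem 1, $T$ can be coupled with $b$ so that $\max_k|k-nT_k-\sqrt n\,b(k/n)|\lesssim L$ with high probability. Under this coupling, \eqref{eabel} yields, with high probability,
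\begin{equation}\label{eI}
\max_{\GG}|\I-\I^*|\lesssim L^2 .
\end{equation}

\medskip\noindent\textit{The term $\II$.}
Condition on a value of $T$ satisfying \eqref{ecount}. Apply Proposition~\ref{pgrid} to the independent points $(i/n,Y_i)$. With high probability, it couples $\II$ at distance $O(L^{d+2})$ on $\GG$ with
\[
\II'(k,y)=\sum_{i\le k}\bigl\{W_i'(y)-P_{T_i}(y)W_i'(1)\bigr\},
\]
where the $W_i'$ are independent white noises with intensities $P_{T_i}$. By Lemmas~\ref{lnoise} and~\ref{lhell} below, $(W_i)$ and $(W_i')$ can be made jointly Gaussian with $\|\sum_{i\le k}(W_i'-W_i)(y)\|_2\lesssim L^3$ for all $k$ and $y$. Write
\[
(\II'-\II^*)(k,y)=\sum_{i\le k}(W_i'-W_i)(y)-\sum_{i\le k}Q_i(y)(W_i'-W_i)(1)-\sum_{i\le k}(P_{T_i}-Q_i)(y)W_i'(1).
\]
The three sums have standard deviations $O(L^3)$, $O(L^4)$ and $O(L)$, the last two by \eqref{eabel} and \eqref{eDelta}. A Gaussian tail bound and a union bound now give, with high conditional probability,
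\begin{equation}\label{eII}
\max_{\GG}|\II-\II^*|\lesssim L^{d+2}+L^{9/2}\lesssim L^{d+3}.
\end{equation}
For values of $T$ violating \eqref{ecount}, couple $\II$ and $\II^*$ independently.

To assemble the construction, draw $(T,b)$ first. Then draw $(\II,\II^*)$ from the coupling belonging to $T$, and finally draw the sample given $(T,\II)$. The conditional law of $\II^*$ is the same for every value of $(T,b)$, so $\II^*$ is independent of $b$. Hence $(\I^*+\II^*)/\sqrt n$ extends to a $C$-Brownian bridge. Equations \eqref{eI} and \eqref{eII} complete the proof.
\end{proof}

The first lemma applies L\'evy's midpoint construction of Brownian motion separately at each point $y$.

\begin{lemma}\label{lnoise}
Let $\mu_1,\dots,\mu_n$ and $\mu_1',\dots,\mu_n'$ be finite measures on a cube. Suppose that $H(\sum_{i\in I}\mu_i,\sum_{i\in I}\mu_i')\le h$ for every block $I$ of consecutive indices. Then there are jointly Gaussian families $(W_i)$ and $(W_i')$, each consisting of independent white noises with intensities $\mu_i$ and $\mu_i'$ respectively, such that
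\[
\Bigl\|\sum_{i\le k}\{W_i(B)-W_i'(B)\}\Bigr\|_2\lesssim hL\qquad\text{for all $k$ and all Borel sets $B$.}
\]
\end{lemma}

\begin{proof}
Split $I_0=\{1,\dots,n\}$ into two nearly equal blocks, and repeat until singletons remain. For $a\in[0,\infty)^n$, put $a(I)=\sum_{i\in I}a_i$. Let $f_1,\dots,f_n$ be an orthonormal basis of $\R^n$. We define vectors $c_k=c_k(a)$, starting from $c_0=0$ and $c_n=\sqrt{a(I_0)}f_n$. If $I=(k,l]$ is split into $I_-=(k,m]$ and $I_+=(m,l]$, put
\[
c_m=(1-\rho)c_k+\rho c_l+\sigma f_m,\qquad \rho=\frac{a(I_-)}{a(I)},\qquad\sigma=\sqrt{\frac{a(I_-)a(I_+)}{a(I)}},
\]
with $0/0=0$. By induction over the splits, the increments $c_i-c_{i-1}$ are orthogonal with squared lengths $a_i$.

Let $a'$ be a second vector, and mark the corresponding quantities by primes. Then
\[
c_m-c_m'=(1-\rho)(c_k-c_k')+\rho(c_l-c_l')+(\rho-\rho')(c_l'-c_k')+(\sigma-\sigma')f_m .
\]
Write $x=(\sqrt{a(I_-)},\sqrt{a(I_+)})=|x|(\cos\phi,\sin\phi)$. As $\rho=\cos^2\phi$ and $|c_l'-c_k'|=|x'|$, the third term has length at most $|\sin(\phi-\phi')|\,|x'|\le|x-x'|$. The last bound is trivial if $x$ or $x'$ vanishes. The function $\sigma=x_1x_2/|x|$ is $1$-Lipschitz. Hence
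\[
|c_m-c_m'|\le\max(|c_k-c_k'|,|c_l-c_l'|)+2|x-x'| .
\]
Following the splits that lead to $m$, we find a family $\mathcal I_m$ of $O(L)$ blocks, not depending on $a$ or $a'$, such that
\begin{equation}\label{elevy}
|c_m(a)-c_m(a')|\le2\sum_{I\in\mathcal I_m}\bigl|\sqrt{a(I)}-\sqrt{a'(I)}\bigr| .
\end{equation}

Now let $a_i(y)$ and $a_i'(y)$ be the densities of $\mu_i$ and $\mu_i'$ with respect to a common finite measure $\mu$. Take independent white noises $\xi_1,\dots,\xi_n$ with intensity $\mu$, and set
\[
W_i(B)=\sum_{m=1}^n\int_B\ip{c_i(a(y))-c_{i-1}(a(y))}{f_m}\,\xi_m(\dd y).
\]
Define $W_i'$ from $a'$ and the same $\xi_m$. Both families have the required covariances. The norm in the statement is at most the $L^2(\mu)$ norm of $|c_k(a(y))-c_k(a'(y))|$, which is $O(hL)$ by \eqref{elevy} and Minkowski's inequality.
\end{proof}

The second lemma is the only place where total variation is needed, as opposed to the supremum distance between conditional distribution functions.

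\begin{lemma}\label{lhell}
If \eqref{ecount} holds for the first coordinate, then
\[
H\Bigl(\sum_{k<i\le l}P_{T_i},\sum_{k<i\le l}Q_i\Bigr)\lesssim L^2,\qquad0\le k<l\le n .
\]
\end{lemma}

\begin{proof}
Let $\nu_1$ be the counting measure $N$ restricted to $E_1=(T_k,T_l]$, and let $\nu_2$ be $n$ times Lebesgue measure on $E_2=(k/n,l/n]$. Both have mass $l-k$. The two measures in the statement are $\int P_s\,\nu_1(\dd s)$ and $\int P_s\,\nu_2(\dd s)$; denote their distance by $H$.

Suppose first that $E_1$ and $E_2$ are disjoint. Then one lies in $\Delta_k$, the other lies in $\Delta_l$, and $\Delta_k$ meets $\Delta_l$. Thus $l-k\lesssim\min(m_k,m_l)$ by \eqref{ecomp}. Since $H^2$ is at most the total variation distance, \eqref{eDelta} gives
\[
H^2\le(l-k)\{\omega(\Delta_k)+\omega(\Delta_l)\}\lesssim L .
\]

Otherwise $E=E_1\cup E_2$ is an interval, of length at least $1/n$. Put $\nu=\nu_1+\nu_2$ and $\eta=\nu_1-\nu_2=g\nu$, so that $|g|\le1$ and $\int g\,\dd\nu=0$. For an interval $J\subset E$, equation \eqref{ecomp} gives $\nu(J)+L\asymp n|J|+L$. The symmetric difference of $E_1$ and $E_2$ lies in $\Delta_k\cup\Delta_l$. So, by \eqref{ecount} applied to $J\cap E_1$,
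\[
|\eta(J)|\lesssim\sqrt{L(n|J|+L)}+n|J\cap\Delta_k|+n|J\cap\Delta_l| .
\]
Using instead $|\eta(J)|\le\nu(J)$ when $\nu(J)\le L$, we obtain
\begin{equation}\label{eeta}
\frac{\eta(J)^2}{\nu(J)}\lesssim L+\sum_{i\in\{k,l\}}\frac{(n|J\cap\Delta_i|)^2}{n|J|+L}.
\end{equation}

Being continuous in total variation on $(0,1)$, the family $(P_s)$ has jointly measurable densities $p_s(y)$ with respect to a finite measure $\mu$. For bounded functions $f$ on $E$, define a seminorm by
\[
\|f\|_*^2=\int\frac{\{\int f(s)p_s(y)\,\nu(\dd s)\}^2}{\int p_s(y)\,\nu(\dd s)}\,\mu(\dd y).
\]
The inequality $(\sqrt a-\sqrt b)^2\le(a-b)^2/(a+b)$ shows that $H\le\|g\|_*$.

Suppose that $f$ has $\nu$-integral zero on each cell of a finite partition $\mathcal J$ of $E$ into intervals. Let $\bar p_s$ be the $\nu$-average of the densities over the cell containing $s$. By the Cauchy--Schwarz inequality, for each $y$,
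\[
\Bigl(\int fp_s\,\dd\nu\Bigr)^2=\Bigl(\int f\,(p_s-\bar p_s)\,\dd\nu\Bigr)^2\le2\int f^2|p_s-\bar p_s|\,\dd\nu\int p_s\,\dd\nu .
\]
Therefore
\begin{equation}\label{estar}
\|f\|_*^2\le2\sum_{J\in\mathcal J}\omega(J)\int_Jf^2\,\dd\nu .
\end{equation}

Let $\mathcal J_h$ be the partition of $E$ into $2^h$ equal intervals, for $0\le h\le\bar h$, where the cells of $\mathcal J_{\bar h}$ have length in $[1/n,2/n)$. Then $\bar h\lesssim L$, and $\sum_{J\in\mathcal J_h}\omega(J)\lesssim L$ by \eqref{eoscsum}. Let $g_h$ equal $\eta(J)/\nu(J)$ on $J\in\mathcal J_h$, with $0/0=0$. In particular $g_0=0$. The finest cells have $\nu(J)\lesssim L$, so \eqref{estar} gives $\|g-g_{\bar h}\|_*^2\lesssim L^2$.

For $J\in\mathcal J_h$, the integral $\int_J(g_{h+1}-g_h)^2\,\dd\nu$ is at most the sum of $\eta(J')^2/\nu(J')$ over the two halves $J'$ of $J$. By \eqref{estar}, \eqref{eeta} and \eqref{ekey},
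\[
\|g_{h+1}-g_h\|_*^2\lesssim L\sum_{J\in\mathcal J_h}\omega(J)+\sum_{i\in\{k,l\}}\frac L{m_i^2}\sum_{J\in\mathcal J_h}(n|J\cap\Delta_i|)^2\lesssim L^2,
\]
because $n|\Delta_i|\lesssim m_i$. Summing over $h$ yields $\|g\|_*\lesssim L^2$.
\end{proof}

\section{Examples}\label{sex}

In the first three examples, constants may depend on the copula.

\begin{example}[Gaussian and Student copulas]
Let $X$ be a centered Gaussian vector with unit variances and invertible correlation matrix. Given $X_j=z$, the law of $X_{-j}$ is a fixed nondegenerate normal law, shifted linearly in $z$. It is therefore Lipschitz in $z$ in total variation. As $(\Phi^{-1})'(s)\lesssim1/\{s(1-s)\}$, Condition~\ref{cTV} holds.

For a Student vector with $\nu>0$ degrees of freedom and invertible correlation parameter, the conditional law is that of $\rho z+(\nu+z^2)^{1/2}Y$. Here $\rho$ is a fixed vector, and $Y$ has a fixed density $f$ with $\int(1+|y|)|\nabla f(y)|\,\dd y<\infty$. The derivative of this law in $z$ thus has total variation $O((\nu+z^2)^{-1/2})$. If $z$ is the $s$-quantile of $X_j$, then $\dd z/\dd s\asymp(\nu+z^2)^{1/2}/\{s(1-s)\}$. Again Condition~\ref{cTV} holds, in every dimension.
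\end{example}

\begin{example}[Archimedean copulas]
Let $C(u)=\psi(\phi(u_1)+\dots+\phi(u_d))$, where $\psi=\phi^{-1}$ is the Laplace transform of a positive random variable $\Theta$. Then $C$ is the law of $(\psi(E_j/\Theta))_j$, with $E_j$ independent unit exponentials, independent of $\Theta$. Given $V_j=s$, the law of $\Theta$ is proportional to $\theta e^{-x\theta}\Pr(\Theta\in\dd\theta)$, where $x=\phi(s)$. The derivative of this law in $x$ has total variation at most twice its mean, that is, at most $2\psi''(x)/|\psi'(x)|$. Now $P_{j,s}$ is its image under a fixed Markov kernel, and $\psi''(x)/\psi'(x)^2=\phi''(s)/|\phi'(s)|$. So Condition~\ref{cTV} holds whenever
\[
\sup_{0<s<1}s(1-s)\,\phi''(s)/|\phi'(s)|<\infty .
\]
For the Clayton ($\theta>0$), Gumbel ($\theta\ge1$) and Frank ($\theta>0$) families, $\phi''/|\phi'|$ is at most $(1+\theta)/s$, $\theta/\{s(1-s)\}$ and $\theta+1/s$, respectively. Theorem~\ref{tmain} applies to them in every dimension.
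\end{example}

\begin{example}[Extreme-value copulas]
Let $C$ be a bivariate extreme-value copula. Suppose that its Pickands function $A$ is twice continuously differentiable on $(0,1)$ and that $t(1-t)A''(t)$ has bounded variation. With $t=\log v/\log(uv)$ and $\mu(t)=A(t)-tA'(t)$, Example 5.3 in Segers \cite{Se} gives
\[
\ddot C_{11}(u,v)=\frac1u\,\frac{C(u,v)}u\Bigl(-\mu(t)\{1-\mu(t)\}+\frac{t^2(1-t)A''(t)}{\log u}\Bigr).
\]
The quantities $C(u,v)/u$, $t$ and $\mu(t)$ are monotone in $v$ with values in $[0,1]$. Hence the variation of $\ddot C_{11}(u,\cdot)$ is $O(1/\{u(1-u)\})$. Integrating over $u$, and arguing in the same way for the second coordinate, we obtain Condition~\ref{cTV}.
\end{example}

\begin{example}[H\"older continuity is not enough]
Let $0<\gamma<1$ and $f(s)=2^{-1-\gamma}-|s-1/2|^{1+\gamma}$. The copula $C(u,v)=uv+f(u)f(v)/4$ has conditional laws that are $\gamma$-H\"older in total variation. For even $n$, let $D_1,D_2$ be the coordinatewise medians of $U_2,\dots,U_n$. By exchangeability, $\E C_n(1/2,1/2)=\E C(D_1,D_2)$. Since $\E D_1D_2=1/4+O(1/n)$ and $0\le f\le f(1/2)$,
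\[
\E\,\CC_n(\tfrac12,\tfrac12)\le O(n^{-1/2})-\tfrac14f(\tfrac12)\sqrt n\,\E|D_1-\tfrac12|^{1+\gamma}\le-c\,n^{-\gamma/2}
\]
for some $c>0$ and all large even $n$. As $\CC$ is centered and $|\CC_n|\le\sqrt n$, this rules out \eqref{emain} with $q=2$.
\end{example}

\begin{example}[Bounds on second derivatives are not enough]
There are $\gamma>0$ and a copula in dimension $7$, satisfying Conditions 2.1 and 4.1 of Segers \cite{Se}, such that for infinitely many $n$ and every coupling,
\begin{equation}\label{ecounter}
\Pr\bigl(\|\CC_n-\CC\|_\infty\ge n^{-1/2+\gamma}\bigr)\ge\gamma .
\end{equation}
We construct a linear map that annihilates $\CC$ but not $\CC_n$. Below, $r$ runs through $4,16,64,\dots$, and implied constants do not depend on $r$.

\medskip\noindent\textit{A signed measure.}
A Hadamard matrix provides orthonormal bases $(e_a)$ and $(h_b)$ of $\R^r$ with $H_{ab}:=\ip{e_a}{h_b}=\pm r^{-1/2}$. Write $[z]=\delta_z-\delta_{-z}$. Fix $a$, and consider the walk that takes $\sqrt r$ steps $e_a$ followed by the $r$ steps $-\sqrt rH_{ab}h_b$. Call its steps $x_i$ and its positions $s_i$. It starts and ends at $0$, and $|s_i|\le\sqrt r$. The signed measure
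\[
\rho_a=r^{-1/2}\sum_i\bigl\{[(x_i,s_{i-1},-s_i)]-[(0,s_i,-s_i)]\bigr\}
\]
on $(\R^r)^3$ is carried by $\{z_1+z_2+z_3=0\}$. Its margins are $[e_a]-\sum_bH_{ab}[h_b]$, $0$ and $0$. On $(\R^r)^6$, put
\[
\sigma=\sum_a[(e_a,0,0)]^{\otimes2}+\sum_b[(h_b,0,0)]^{\otimes2}-\sum_a\rho_a^{\otimes2}.
\]
Then $\tv\sigma\lesssim r^2$. Outside $\{z_1+\dots+z_6=0\}$, the measure $\sigma$ consists of $4r$ atoms of mass $+1$, at which $z_1+\dots+z_6$ takes the values $\pm2e_a$ and $\pm2h_b$. All margins of $\sigma$ of order at most two vanish, except that of $(z_1,z_4)$, which equals
\begin{equation}\label{emargin}
\sum_{a,b}H_{ab}\bigl([e_a]\otimes[h_b]+[h_b]\otimes[e_a]\bigr).
\end{equation}

\medskip\noindent\textit{A smooth version.}
Let $Z_j$ be the set of values of $z_j$ occurring above. Order $Z_1=Z_4=\{0,\pm e_a,\pm h_b\}$ so that opposite vectors are adjacent. The other $Z_j$ have $O(r^2)$ elements and are ordered arbitrarily. Put $M_1=M_4=r^9$, and $M_j=r^7$ otherwise. Cut $(0,1/4]$ into $M_j|Z_j|$ equal cells, labeled periodically by $Z_j$. Let $\varphi_{j,z}$ be a probability density consisting of $M_j$ equal rescaled copies of a fixed smooth bump, placed in the middle thirds of the cells labeled $z$. Set
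\[
g(y)=\int\prod_{j=1}^6\varphi_{j,z_j}(y_j)\,\sigma(\dd z),\qquad y\in[0,1]^6 .
\]
Distinct atoms give disjoint supports, so the negative part $g_-$ is smooth too. Both $g$ and $g_-$, with their first derivatives, are bounded by a power of $r$.

For fixed $y_j$, we can write $\int_0^{y_j}\varphi_{j,z}=F_j+\psi_j(z)/M_j$, where $F_j\in[0,1]$ does not depend on $z$ and $\psi_j:Z_j\to[0,1]$ is monotone. Expand the product over $j$. Among the terms with at most two factors $\psi_j$, only the one with $\psi_1\psi_4$ has a nonzero $\sigma$-integral. By \eqref{emargin} and monotonicity, $|\int\psi_1\psi_4\,\dd\sigma|\le2r^{-1/2}$. Hence
\begin{equation}\label{ekappa}
\sup_y\Bigl|\int_{[0,y]}g\Bigr|\lesssim r^{-18}r^{-1/2}+r^{-21}r^2\lesssim\kappa:=r^{-37/2}.
\end{equation}

\medskip\noindent\textit{The copula.}
Put $\eps=r^{-B}$, with $B$ a large fixed integer. Let $\theta$ be smooth and nondecreasing, equal to $0$ up to $1/2$ and to $\eps$ from $1/2+\eps$ on, with $\theta'\le2$. Fix a smooth $\chi$ with values in $[0,1]$, compactly supported in $(1/4,1)$ and equal to $1$ on $[1/3,2/3]$. Define
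\[
p_r(s,y)=\kappa^{-1}\chi(rs)\{\theta(rs)g(y)+\eps g_-(y)\}.
\]
For large $B$, we have $0\le p_r\le1$. The $p_r$ have disjoint supports in $s$.

Fix a smooth $\zeta:[0,1]\to[-1,1]$ with integral zero, equal to $1$ on $[0,1/3]$ and nonpositive on $[1/2,1]$. Let $S_j$ translate a function by $1/2$ to the right in $y_j$. Then
\[
c(s,y)=1-\zeta(y_1)\zeta(y_2)+\sum_r(1-S_1)(1-S_2)p_r(s,y)
\]
is nonnegative and has uniform margins. It equals $\sum_rp_r$ for $y\in[0,1/3]^6$.

Consider the distribution function of $p_r$. For large $B$, all its derivatives of order at most two are $O(1/r)$, except the second derivative in $s$. By \eqref{ekappa}, that one is $O(r)$, and it is supported in $1/(4r)<s<1/r$. Summing over $r$, we see that the copula with density $c$ has continuous first derivatives and satisfies \eqref{eSegers}, with the required continuity.

\medskip\noindent\textit{The lower bound.}
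Let $\Lambda(y)\in\R^r$ be the sum of the six labels of $y\in(0,1/4]^6$, and let $\Lambda=0$ elsewhere. For $F$ on $[0,1]^7$, put
\[
\Psi(F)=\int\ind\{1/4<rs\le1/2\}\,\Lambda(y)\,\dd F(s,y).
\]
This is a finite sum, over $j$ and over the cells of coordinate $j$, of a label times the increment of $F$ over a box. By orthonormality for $j=1,4$ and the triangle inequality for the other $j$,
\begin{equation}\label{ePsi}
|\Psi(F)|\lesssim r^{19/2}\|F\|_\infty .
\end{equation}
The product $\Lambda c$ vanishes for $1/4\le rs\le1/2$. So $\Psi$ annihilates $C$, $\dot C_1\alpha_1$ and, almost surely, $\alpha$. It also annihilates the other terms of \eqref{eCC}, because $c$ vanishes on the faces of the boxes in the $y$ directions. Thus $\Psi(\CC)=0$ almost surely.

Take $n=r/\eps^2$ and write $U_i=(U_{i1},Y_i)$. With probability tending to one, all $v_{nj}$ are within $n^{-1/3}$ of the identity. For large $B$, this is less than the gaps around the bumps and around $s=1/(4r)$. Then
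\[
\sqrt n\,\Psi(\CC_n)=\sum_{i=1}^n\Lambda(Y_i)\,\ind\bigl\{\tfrac1{2r}<U_{i1}\le v_{n1}(\tfrac1{2r})\bigr\}.
\]
By the central limit theorem for binomial variables, the following event has probability bounded away from zero: $r\,v_{n1}(1/(2r))$ lies in $[1/2+2\eps,2/3]$, and at least $1/(2\eps)$ indices satisfy $rU_{i1}-1/2\in[\eps,2\eps]$.

Condition on first coordinates in this event. The terms on the right-hand side are independent, symmetric and of norm at most $2$. Each of the indices just mentioned contributes $16r\eps/\kappa$ to the second moment of the sum. By the Paley--Zygmund inequality, the sum has norm $\gtrsim\sqrt{r/\kappa}=r^{39/4}$ with probability bounded away from zero. By \eqref{ePsi}, we then have $\|\CC_n-\CC\|_\infty\gtrsim n^{-1/2}r^{1/4}$. Since $n=r^{2B+1}$, this proves \eqref{ecounter}.

We do not know whether \eqref{eSegers} implies \eqref{emain} in dimensions below seven.
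\end{example}

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\section*{Appendix: Coupling sums of independent terms}

The proofs above use the following input, in which ranks play no role.

\begin{proposition}\label{pgrid}
Let $\xi_1,\dots,\xi_n$ be independent random points in $[0,1]^d$, not necessarily identically distributed. The vector $(\sum_i\{\ind(\xi_i\le u)-\Pr(\xi_i\le u)\})_{u\in\GG}$ can be coupled with a centered Gaussian vector of the same covariance so that their maximal difference is $O(L^{d+2})$ with high probability. The constants depend on $d$ and $q$ only.
\end{proposition}

\begin{proof}
We use the dyadic factorization of orthants familiar from discrepancy theory; see Matou\v{s}ek, Nikolov and Talwar \cite{MNT}. Let $m$ be minimal with $2^m>n$, and let $R$ range over products of $d$ dyadic blocks of $\{0,\dots,2^m-1\}$. Each lattice point belongs to $D=(m+1)^d$ such products. Each lattice orthant is a disjoint union of at most $D$ of them.

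The vectors $X_i=(4D)^{-1/2}(\ind\{\lceil n\xi_i\rceil\in R\}-\Pr\{\lceil n\xi_i\rceil\in R\})_R$ have norm at most $1$. The coordinate $u$ of the vector in the statement is $\ip{\theta_u}{\sum_iX_i}$, with $|\theta_u|\le2D$. Apply Lemma~\ref{lcouple} with $p=(q+d)\log(n+1)$. By Markov's inequality, the error in each coordinate is $O(DpL)$ outside an event of probability $e^{-p}$. A union bound over $\GG$ concludes the proof.
\end{proof}

The lemma is proved by integrating a velocity field along a path of distributions, as in Otto and Villani \cite{OV}. The Hermite expansion of the velocity follows Bonis \cite{Bon} and Fang and Koike \cite{FK}. A related bound in the Euclidean Wasserstein distance is due to Eldan, Mikulincer and Zhai \cite{EMZ}; here we need a bound in each direction separately.

\begin{lemma}\label{lcouple}
Let $X_1,\dots,X_n$ be independent centered random vectors in $\R^N$ with $|X_i|\le1$. Let $S$ be their sum, with covariance matrix $\Sigma$, and let $p\ge2$. There is a coupling of $S$ with $G\sim\mathcal N(0,\Sigma)$ such that, for an absolute constant $c$,
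\[
\|\ip\theta{S-G}\|_p\le c\,p\log(e+n)\,|\theta|\qquad\text{for all }\theta\in\R^N.
\]
\end{lemma}

\begin{proof}
Fix $t\in[0,1]$. Let $Y_i=\eta_iX_i$, where the $\eta_i$ are Bernoulli variables with mean $1-t$. Let $X_i'$ be copies of the $X_i$, and let $Z$ be standard normal in $\R^N$. All $X_i,X_i',\eta_i$ and $Z$ are independent, and $\E'$ denotes expectation over the $X_i'$. Put
\[
\Gamma=pI+t\Sigma,\qquad W=W_t=\sum_iY_i+\Gamma^{1/2}Z,\qquad\kappa=\kappa_t=\frac{n+p}{nt+p}\ge1 .
\]
Since $\Sigma\preceq nI$, we have $\Sigma\preceq\kappa\Gamma$.

\medskip\noindent\textit{The velocity.}
Let $f$ be smooth with compact support, and put
\[
R(y)=f(W+y)-f(W)-\ip{\nabla f(W)}y-\tfrac12\ip{\nabla^2f(W)y}y .
\]
Differentiating the Bernoulli weights and the Gaussian covariance gives
\begin{align*}
\frac{\dd}{\dd t}\E f(W_t)&=-\sum_i\E\{f(W-Y_i+X_i')-f(W-Y_i)\}+\tfrac12\E\operatorname{tr}\{\Sigma\nabla^2f(W)\}\\
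&=-\sum_i\E\{R(X_i'-Y_i)-R(-Y_i)\}.
\end{align*}
Along the path $y_\tau=e^{-\tau\Gamma^{-1}}y$ from $y$ to $0$,
\[
R(y)=\int_0^\infty\ip{\Gamma^{-1}y_\tau}{\nabla f(W+y_\tau)-\nabla f(W)-\nabla^2f(W)y_\tau}\,\dd\tau .
\]
A Gaussian shift and Gaussian integration by parts yield $\E_ZR(y)=\E_Z\ip{\nabla f(W)}{V(y)}$, where
\[
V(y)=\int_0^\infty\Gamma^{-1}y_\tau\,\mathcal E(\Gamma^{-1/2}y_\tau)\,\dd\tau,\qquad
\mathcal E(a)=e^{\ip aZ-|a|^2/2}-1-\ip aZ .
\]
Thus
\begin{equation}\label{econt}
\frac{\dd}{\dd t}\E f(W_t)=\E\ip{\nabla f(W_t)}{V_t},\qquad V_t=-\sum_i\E'\{V(X_i'-Y_i)-V(-Y_i)\}.
\end{equation}

\medskip\noindent\textit{Its size in one direction.}
Let $|\theta|=1$ and $\theta_\tau=\Gamma^{-1}e^{-\tau\Gamma^{-1}}\theta$. In terms of the Hermite tensors $\mathcal H_k$, we have $\mathcal E(a)=\sum_{k\ge2}\ip{a^{\otimes k}}{\mathcal H_k(Z)}/k!$. For a fixed tensor $A$ with Euclidean norm $|A|$, hypercontractivity (Janson \cite{Ja}, Theorem 5.10) gives
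\begin{equation}\label{ehyper}
\|\ip A{\mathcal H_k(Z)}\|_p\le p^{k/2}\sqrt{k!}\,|A| .
\end{equation}
Put $a_i=\Gamma^{-1/2}(X_i'-Y_i)$ and $b_i=-\Gamma^{-1/2}Y_i$. On tensors of order $k$, let $\Lambda$ be the sum of the $k$ commuting operators that apply $\Gamma^{-1}$ to one factor. Since $\E'X_i'=0$, we have $\ip\theta{V_t}=-\sum_{k\ge2}\ip{A_k}{\mathcal H_k(Z)}/k!$, where
\[
A_k=\int_0^\infty e^{-\tau\Lambda}F_\tau\,\dd\tau,\qquad
F_\tau=\sum_i\E'\bigl[\ip{\theta_\tau}{X_i'-Y_i}\,(a_i^{\otimes k}-b_i^{\otimes k})\bigr].
\]
As $\int_0^\infty\Lambda e^{-2\tau\Lambda}\,\dd\tau=I/2$, duality and the Cauchy--Schwarz inequality give
\[
|A_k|^2\le\frac12\int_0^\infty|\Lambda^{-1/2}F_\tau|^2\,\dd\tau .
\]

Telescope $a_i^{\otimes k}-b_i^{\otimes k}$ into $k$ terms, each having $a_i-b_i=\Gamma^{-1/2}X_i'$ in one position. In each term choose a second position. Since $\Lambda$ dominates $\Gamma^{-1}$ acting there, replacing $\Lambda^{-1/2}$ by $\Gamma^{1/2}$ acting in that position can only increase the norm. The factor in that position then has length at most $2$, and the remaining $k-2$ factors have length at most $2/\sqrt p$. For the first position, use
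\[
\Bigl|\sum_i\E'[\Gamma^{-1/2}X_i'\otimes h_i]\Bigr|^2\le\kappa\sum_i\E'|h_i|^2 .
\]
This holds for random tensors $h_i$, by the Cauchy--Schwarz inequality applied to each of their coordinates, because $\Gamma^{-1/2}\Sigma\Gamma^{-1/2}\preceq\kappa I$. We obtain
\[
|A_k|\le2k\Bigl(\frac2{\sqrt p}\Bigr)^{k-2}\sqrt{\frac{\kappa Q}2},\qquad
Q=\int_0^\infty\sum_i\E'\ip{\theta_\tau}{X_i'-Y_i}^2\,\dd\tau .
\]

Now $\int_0^\infty\ip{\theta_\tau}{\Gamma\theta_\tau}\,\dd\tau=1/2$. Hence $Q\le\kappa/2+\sum_iq_i$, where the variables $q_i=\int_0^\infty\ip{\theta_\tau}{Y_i}^2\,\dd\tau$ are independent, lie in $[0,1/(2p)]$ and satisfy $\sum_i\E q_i\le\kappa/2$. It follows that $\E\exp(2p\kappa^{-1}\sum_iq_i)\le e^{(e-1)p}$. Using $x^p\le p^pe^{x-p}$, we get $\|Q\|_p\le2\kappa$. Applying \eqref{ehyper} conditionally on the $Y_i$ gives
\begin{equation}\label{espeed}
\|\ip\theta{V_t}\|_p\le p\,\kappa_t\sum_{k\ge2}\frac{k\,2^{k-1}}{\sqrt{k!}} .
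\end{equation}

\medskip\noindent\textit{The coupling.}
Let $v_t(x)$ be a jointly measurable version of $\E[V_t\mid W_t=x]$. The laws of the $W_t$ are weakly continuous in $t$. By \eqref{econt}, they solve the continuity equation with velocity $v_t$, and $\int_0^1\E|v_t(W_t)|^p\,\dd t<\infty$ by \eqref{espeed}. Under these hypotheses, the superposition principle (Ambrosio, Gigli and Savar\'e \cite{AGS}, Theorem 8.2.1) provides a random absolutely continuous curve $\gamma$ such that $\gamma_t$ has the law of $W_t$ for every $t$, and $\dot\gamma_t=v_t(\gamma_t)$ for almost every $t$. By the inequalities of Minkowski and Jensen,
\[
\|\ip\theta{\gamma_1-\gamma_0}\|_p\le\int_0^1\|\ip\theta{V_t}\|_p\,\dd t .
\]
Use \eqref{espeed} and $\int_0^1\kappa_t\,\dd t\le1+\log(1+n)$. Finally, $\gamma_0$ and $\gamma_1$ have the laws of $S+\sqrt pZ$ and $G+\sqrt pZ$, with $Z$ independent. Gluing $S$ and $G$ to the two ends adds at most $2\sqrt p\,\|\ip\theta Z\|_p\le2p$.
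\end{proof}

\end{document}
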